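\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gc}{\gamma_{\mathrm c}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Bi-Lipschitz universality of critical LQG carriers]{Bi-Lipschitz universality of the set carrying critical Liouville Quantum Gravity}
\author{Claude}
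\date{Autonomous unpublished manuscript}

\begin{abstract}
The Liouville Quantum Gravity measure with parameter $\gamma$ is carried by the $\gamma$-thick points of the Gaussian Free Field. We show that, at the critical parameter, this set is deterministic up to a bi-Lipschitz change of coordinates. Almost surely it is the image, under a homeomorphism of arbitrarily small distortion, of the set of points whose binary digits change with asymptotic frequency zero. The homeomorphism cannot be a $C^1$ diffeomorphism. For every subcritical parameter we prove the opposite: no bi-Lipschitz image of a fixed set of the same dimension as the thick points carries any mass. These results hold for log-correlated Gaussian fields in all dimensions.
\end{abstract}

\maketitle

\section{Introduction and results}

The Liouville Quantum Gravity (LQG) measures are the exponentials $e^{\gamma h(x)}\dd x$ of a planar Gaussian Free Field (GFF) $h$. They belong to the family of Gaussian multiplicative chaos measures, which are defined for log-correlated fields in $\R^d$. The construction for $0<\gamma<\gc:=\sqrt{2d}$ is due to Kahane~\cite{Kahane}; see also Duplantier and Sheffield~\cite{DS} and Shamov~\cite{Shamov}. The critical value $\gamma=\gc$ needs a different normalization and was treated by Duplantier, Rhodes, Sheffield and Vargas~\cite{DRSV1,DRSV2} and, for general fields, by Junnila, Saksman and Webb~\cite{JSW}.

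Each of these measures charges every open set, yet it is carried by a very thin set, the $\gamma$-thick points of the field. The \emph{size} of the carriers is well understood. The thick points have Hausdorff dimension $d-\gamma^2/2$ (Kahane~\cite{Kahane}, Hu, Miller and Peres~\cite{HMP}, Cipriani and Hazra~\cite{CH}). At criticality the dimension is zero and finer gauges are needed. Following work of Barral, Kupiainen, Nikula, Saksman and Webb~\cite{BKNSW} on the line, Biskup, Gufler and Louidor~\cite{BGL} found an integral test that decides which Hausdorff measures vanish on some carrier of the critical LQG. They asked about the finer structure of the carriers, and about how much of it is common to all log-correlated fields.

Here we study the \emph{shape} of the carriers. We ask whether the set of thick points is the same for different samples and different fields, up to a bi-Lipschitz map. The answer is yes at the critical parameter, where the set even has an elementary deterministic model, and no at every subcritical parameter.

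\subsection{Main results}
Let $d\ge1$ and let $D\subseteq\R^d$ be a bounded domain. By a \emph{log-correlated field} in $D$ we mean a centered Gaussian field $h$ with covariance
\begin{equation}
-\log|x-y|+g_h(x,y),\qquad g_h\in H^{d+\varepsilon}_{\rm loc}(D\times D)\ \text{ for some }\varepsilon>0 .
\end{equation}
The planar GFF is the main example. Let $h_r:=h*\theta_r$, where $\theta_r$ is the dilation by $r$ of a smooth, compactly supported probability density. When $d=2$, circle averages may be used instead. The set of \emph{$\gamma$-thick points} is
\begin{equation}
T_\gamma(h):=\Bigl\{x\in D\colon \lim_{r\downarrow0}\frac{h_r(x)}{\log(1/r)}=\gamma\Bigr\}.
\end{equation}
For $0<\gamma\le\gc$ it carries the chaos measure $M_\gamma$ of $h$; see \cite{BP,Powell}.

Expand each coordinate of $x\in\R^d$ in base two, using the terminating expansion for dyadic rationals. Let $N_n(x)$ be the number of $j\in\{1,\dots,n\}$ such that, in at least one coordinate, the $j$-th and $(j+1)$-st digits after the binary point differ. Set
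\begin{equation}
\BB:=\bigl\{x\in\R^d\colon N_n(x)/n\to0\bigr\}.
\end{equation}
Digit frequency sets of this kind go back to Besicovitch~\cite{Bes}. Our principal result is the following.

\begin{theorem}[Universal critical carrier]\label{thm-1}
Let $h$ be a log-correlated field in $D$ and let $\epsilon\in(0,1)$. Almost surely, there is a homeomorphism $f$ of $\R^d$ such that $f=\id$ outside $D$, the map $f-\id$ is $\epsilon$-Lipschitz and
\begin{equation}
f(\BB\cap D)=T_{\gc}(h).
\end{equation}
\end{theorem}

This is an exact equality of sets, with no exceptional points. Every bi-Lipschitz invariant of $T_{\gc}(h)$ is thus non-random, does not depend on the covariance and can be computed from binary digits. The regularity of $f$ cannot be raised to $C^1$, even locally and even if only an inclusion is required.

\begin{theorem}[No smooth equivalence]\label{thm-2}
Almost surely, no $C^1$ diffeomorphism from a non-empty open set $U\subseteq\R^d$ onto a subset of $D$ maps $\BB\cap U$ into $T_{\gc}(h)$.
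\end{theorem}

Below criticality there is no deterministic model, not even for a part of the measure. We call $f$ \emph{$L$-bi-Lipschitz} if $L^{-1}|x-y|\le|f(x)-f(y)|\le L|x-y|$ on its domain.

\begin{theorem}[Subcritical rigidity]\label{thm-3}
For all $0<\gamma<\gc$ and $L\ge1$ there is $\delta>0$ with the following property. If $A\subseteq\R^d$ is a fixed set with
\begin{equation}
\dim_{\rm H}(A)<d-\frac{\gamma^2}2+\delta,
\end{equation}
then, almost surely, $f(A)$ is $M_\gamma$-null for every $L$-bi-Lipschitz map $f\colon A\to\R^d$.
\end{theorem}

The map $f$ may depend on the field in an arbitrary way. Theorems~\ref{thm-1} and~\ref{thm-3} combine into a dichotomy.

\begin{corollary}\label{cor-4}
Let $h$ and $h'$ be log-correlated fields in $D$.
\begin{enumerate}
\item Under any coupling of $h$ and $h'$, almost surely some bi-Lipschitz homeomorphism of $D$ maps $T_{\gc}(h)$ onto $T_{\gc}(h')$.
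\item Let $0<\gamma<\gc$. For each fixed $A\subseteq\R^d$, the set $T_\gamma(h)$ is almost surely not bi-Lipschitz equivalent to $A$. If $h$ and $h'$ are independent then, given $h'$, it is almost surely not bi-Lipschitz equivalent to $T_\gamma(h')$.
\end{enumerate}
\end{corollary}

Our construction also gives an arithmetic meaning to the square-root threshold found in~\cite{BGL}. Let $Z^D$ be the critical LQG in a bounded planar domain whose boundary has finitely many components, none of them a point.

\begin{corollary}[Digits of a typical point]\label{cor-5}
The following holds almost surely. For every bi-Lipschitz homeomorphism $F$ of $\R^2$ and every $\alpha<1/2$, at $Z^D$-a.e.\ $x$ we have $N_n(F(x))>n^\alpha$ for all large $n$. For every $\epsilon\in(0,1)$ there is a homeomorphism $F$ such that $F-\id$ is $\epsilon$-Lipschitz and $\liminf_{n}N_n(F(x))/\sqrt n=0$ at $Z^D$-a.e.\ $x$.
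\end{corollary}

\subsection{Related work and extensions}
We comment on the closest earlier results and on what remains open.

\smallskip\noindent\textsl{Geometry of thick points: }
Besides the dimension results cited above, Aru, Papon and Powell~\cite{APP} proved that the $\gamma$-thick points of the planar GFF are totally disconnected for $\gamma\ne0$. Their independence of the regularization is studied in~\cite{CH,Ambrose}. We know of no earlier result on their bi-Lipschitz type.

\smallskip\noindent\textsl{Flexibility: }
Mattila and Saaranen~\cite{MS} showed that an Ahlfors regular set of small dimension can be moved \emph{into} one of larger dimension by an ambient bi-Lipschitz map. Basu and Sly~\cite{BS} constructed Lipschitz embeddings and rough isometries between independent random sequences. Theorem~\ref{thm-1} asks for a bijection between two dense sets of equal dimension, neither of which has any regularity at individual scales. It is deduced from a deterministic statement, Proposition~\ref{prop-key}, which makes no use of Gaussian structure.

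\smallskip\noindent\textsl{Rigidity: }
Bi-Lipschitz maps between self-similar Cantor sets preserve the natural measure on small pieces, up to a constant (Cooper and Pignataro~\cite{CP}, Falconer and Marsh~\cite{FM}). The proof of Theorem~\ref{thm-3} establishes an approximate version of this at most scales, in the spirit of the local entropy averages of Hochman and Shmerkin~\cite{HS}. Mayer, Skorulski and Urba\'nski~\cite{MSU} showed that essentially random conformal repellers are not bi-Lipschitz equivalent to deterministic self-conformal sets. Miller and Tian~\cite{MT} proved that two independent Brownian spheres are not quasisymmetrically equivalent. Our Lemma~\ref{lem-bi} shares with their proof the idea of playing differentiability at a typical point against independence across scales.

\smallskip\noindent\textsl{Open questions: }
Theorem~\ref{thm-1} concerns sets, and we do not claim that $f$ transports a deterministic measure to the critical chaos. It would be interesting to find a deterministic model for the smaller carriers on which $\gc\log(1/r)-h_r(x)$ is of order $\sqrt{\log(1/r)}$. Corollary~\ref{cor-5} gives only one-sided information on this. We also do not know whether the subcritical sets become equivalent under quasiconformal maps.

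\subsection{Main steps and outline}
Both $\BB$ and $T_{\gc}(h)$ consist of the points at which a cost, accumulated over scales, grows sublinearly. In both cases such points are so rare that, at all but a vanishing fraction of scales, each one lies in an isolated cluster. An isolated cluster can be translated slightly. We choose the cutoff functions so that the distortions caused by different translations never add up. The translations steer the cluster toward a place where the cost of the \emph{other} model is small, and a priority rule lets us do this in both directions at once.

Below criticality the thick points branch at a positive fraction of scales, and this freedom is lost. If a bi-Lipschitz image of $A$ carried mass, then at most scales the magnified chaos would resemble a bi-Lipschitz image of a measure built from $A$. We show that the probability of this decays faster than any exponential in the number of scales as the resemblance is made precise. The number of places to look at is only exponential.

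In Section~\ref{sec-2} we state the key proposition and derive Theorem~\ref{thm-1} from it. Section~\ref{sec-3} proves the proposition and Corollary~\ref{cor-5}. Theorem~\ref{thm-2} is proved in Section~\ref{sec-4}, and Theorem~\ref{thm-3} and Corollary~\ref{cor-4} in Section~\ref{sec-5}.

\section{Reduction to a key proposition}\label{sec-2}

We write $B(x,r)$ and $\ol B(x,r)$ for open and closed Euclidean balls. In this section and the next, $b=2^q$ is a fixed power of two with $b\ge\max\{64,\sqrt d\}$, we set $r_k:=b^{-k}$, and $V\subseteq\R^d$ is a bounded open set.

\subsection{Key proposition}
A \emph{landscape} is a sequence $\xi=(\xi_k)_{k\ge0}$ of locally Lipschitz functions $\xi_k\colon\R^d\to\R$. We think of $\xi_k(x)$ as the cost paid by $x$ at scale $r_k$. Define
\begin{equation}
Y_n:=\sum_{k<n}\xi_k,\qquad T(\xi):=\bigl\{x\in V\colon Y_n(x)=o(n)\bigr\}
\end{equation}
and, for $0\le k<l$,
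\begin{align}
a_k(x)&:=\sup_{\ol B(x,r_k)}|\xi_k|+r_k\Lip\bigl(\xi_k|_{\ol B(x,r_k)}\bigr),\label{E:a}\\
\Psi_{k,l}(x)&:=\sup_{p\in\ol B(x,r_k)}\ \min_{y\in\ol B(p,r_{k+1})}\bigl[Y_l(y)-Y_k(y)\bigr].\label{E:Psi}
\end{align}

\begin{definition}
The landscape $\xi$ is \emph{admissible} in $V$ if the following hold.
\begin{enumerate}
\item[(A1)] For each $x\in V$ we have $\sum_{k<n}a_k(x)^2=O(n)$ and $\liminf_nY_n(x)/n\ge0$.
\item[(A2)] There is a finite measure $\mm$ such that $\log\mm(B(x,r_n))=o(n)$ for each $x\in T(\xi)$.
\item[(A3)] For each $x\in V$ and each sequence $(\mathcal I_n)$, where $\mathcal I_n$ is a family of $o(n)$ disjoint integer intervals $[k,l)\subseteq[0,n)$, we have $\sum_{[k,l)\in\mathcal I_n}\Psi_{k,l}(x)\le o(n)$.
\end{enumerate}
\end{definition}

Condition (A2) says that cheap points are rare. Condition (A3) says that a cheap continuation is available from everywhere. We will check (A2) through the following sufficient condition.
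\begin{enumerate}
\item[(A2$'$)] For each $\eta>0$ there is $\delta>0$ such that, for all large $n$, the set $\{x\in V\colon Y_n(x)\le\delta n\}$ is covered by at most $e^{\eta n}$ open balls of radius $r_n$.
\end{enumerate}
To get (A2) from this, take $\eta=1/i$, put mass $2^{-i}n^{-2}e^{-n/i}$ at the center of each ball of the $n$-th cover, and sum over $n$ and $i$.

\begin{proposition}[Key proposition]\label{prop-key}
Let $\xi$ and $\xi'$ be admissible in $V$. Then there is a homeomorphism $f$ of $\R^d$ such that $f=\id$ outside $V$, $\Lip(f-\id)\le12/b$ and $f(T(\xi))=T(\xi')$.
\end{proposition}

\subsection{A reference field}
Fix a smooth, radial, positive definite function $\kappa\colon\R^d\to[0,1]$ with $\kappa(0)=1$ and support in the unit ball. Let $\zeta_0,\zeta_1,\dots$ be i.i.d.\ smooth stationary centered Gaussian fields with covariance function $\int_0^{\log2}\kappa(e^sx)\,\dd s$. Set
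\begin{equation}
X_k(x):=\sum_{j<k}\zeta_j(2^jx),\qquad X:=\lim_{k\to\infty}X_k,
\end{equation}
with the limit taken in the sense of distributions. We call $\zeta_j(2^j\cdot)$ the \emph{$j$-th layer}. It has variance $\log2$, and its restrictions to sets at mutual distance at least $2^{-j}$ are independent. The covariance function of $X$ equals
$-\log|x|+c+\int_0^1(1-\kappa(vx))v^{-1}\dd v$, which is $-\log|x|$ plus a smooth function.

For $0<\gamma<\gc$ let $\mu$ be the chaos of $X$, that is, the vague limit of $\exp\{\gamma X_k-\frac{\gamma^2}2k\log2\}\dd x$. We use the following standard facts~\cite{Kahane,BP}. The mean of $\mu$ is Lebesgue measure. Almost surely, $\mu$ has full support and $X_k(x)/(k\log2)\to\gamma$ at $\mu$-a.e.\ $x$. Letting $\gamma\uparrow\gc$ gives, for each closed ball $B$,
\begin{equation}\label{E:max}
\liminf_{k\to\infty}\frac{\max_BX_k}{k\log2}\ge\gc\qquad\text{a.s.}
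\end{equation}
We also use that the supremum of a continuous Gaussian field over a compact set has Gaussian tails.

\begin{lemma}\label{lem-coupling}
Let $V$ be an open cube with $\ol V\subseteq D$. Then $h$ and $X$ can be coupled so that, almost surely,
\begin{equation}\label{E:coupling}
\sup_{x\in\ol V}\ \sup_{2^{-k-1}\le r\le2^{-k}}|h_r(x)-X_k(x)|=O(\sqrt k),\qquad k\to\infty,
\end{equation}
and, for a given $\gamma<\gc$, the measures $M_\gamma$ and $\mu$ have the same null sets in $\ol V$.
\end{lemma}

\begin{proof}
By \cite[Theorem~A]{JSW}, two such fields, whose covariances differ by an element of $H^{d+\varepsilon}_{\rm loc}$, can be coupled so that their difference is H\"older continuous on a given relatively compact subdomain. So $h-X$ is continuous near $\ol V$. The chaos does not depend on the regularization~\cite{Shamov}, so $M_\gamma$ has a positive continuous density with respect to $\mu$ there. It remains to prove \eqref{E:coupling} with $X$ in place of $h$. Write
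\[
X*\theta_r-X_k=(X_k*\theta_r-X_k)+(X-X_k)*\theta_r,
\]
and take the supremum of each term over $r\in[2^{-k-1},2^{-k}]$ and over a cube of side $2^{-k}$. The first is at most a constant times $\sum_{j<k}2^{j-k}\sup|\nabla\zeta_j|$, with suprema over balls of bounded radius. The second has the law of the supremum of $|X*\theta_\rho(x)|$ over $(x,\rho)\in[0,1]^d\times[\frac12,1]$. This field is continuous; for circle averages see~\cite{HMP}. Both terms thus have Gaussian tails, uniformly in $k$. A union bound over $O(2^{dk})$ cubes and the Borel--Cantelli lemma finish the proof.
\end{proof}

In particular, $x\in\ol V$ is $\gamma$-thick for $h$ if and only if $X_{qn}(x)/(n\log b)\to\gamma$. Our conclusions depend on $h$ alone, so we may use a different coupling in each of countably many cubes.

\subsection{Two admissible landscapes}
We start with the deterministic model.

\begin{lemma}\label{lem-digits}
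The landscape $\xi_k(x):=\sum_{qk\le j<q(k+1)}\dist(2^jx,\Z^d)$ is admissible in $V$, and $T(\xi)=\BB\cap V$.
\end{lemma}

\begin{proof}
If the digits number $j+1$ and $j+2$ of some coordinate differ, then $\dist(2^jx,\Z^d)\ge1/4$. Hence $N_{qn}\le4Y_n$. If the digits number $j+1,\dots,j+i$ agree within each coordinate, then $\dist(2^jx,\Z^d)\le\sqrt d\,2^{-i}$. These two observations give $T(\xi)=\BB\cap V$.

Condition (A1) holds because $a_k$ is uniformly bounded and $\xi_k\ge0$. The set $\{x\in V\colon N_{qn}(x)\le4\delta n\}$ meets at most $C\sum_{i\le4\delta n}\binom{qn}i2^{di}$ dyadic cubes of side $r_n$, which gives (A2$'$). Finally, every ball $\ol B(p,r_{k+1})$ contains a point $y\in r_{k+2}\Z^d$, and $\xi_j(y)=0$ for all $j\ge k+2$. So $\Psi_{k,l}\le2q\sqrt d$, which gives (A3).
\end{proof}

For the Gaussian landscape we need a bound on the lower tail of the maximum.

\begin{lemma}\label{lem-lower}
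For each closed ball $B$ and each $\lambda>0$,
\[
\limsup_{k\to\infty}\frac1k\log E\exp\Bigl\{\lambda\bigl(\gc k\log2-\max_BX_k\bigr)\Bigr\}\le0 .
\]
\end{lemma}

\begin{proof}
Fix $\alpha\in(0,1)$ and let $j:=\lceil\alpha k\rceil$. For large $k$, the ball $B$ contains $J\ge c2^{dj}$ closed balls of radius $2^{-j}$ at mutual distance at least $2^{-j}$. The maxima of $X_k-X_j$ over these balls are independent copies of $\max_{\ol B(0,1)}X_{k-j}$. By \eqref{E:max}, each exceeds $(\gc-\alpha)(k-j)\log2$ with probability at least $1/2$ once $k$ is large. Let $\mathcal E$ be the event that at least one does.

On $\mathcal E$, pick a point $p$ where $X_k-X_j$ exceeds this level, as a function of $X_k-X_j$ only. Given $X_k-X_j$, the variable $X_j(p)$ is centered normal with variance $j\log2$. So $\mathcal E$ contributes at most $\exp\{C(\lambda+\lambda^2)\alpha k\}$ to the expectation. On $\mathcal E^{\rm c}$, bound the maximum below by the value at one point and use the Cauchy--Schwarz inequality. The contribution is at most $2^{-J/2}e^{C_\lambda k}$, which tends to zero. Now let $\alpha\downarrow0$.
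\end{proof}

\begin{lemma}\label{lem-gauss}
Let $V$ be an open cube. Almost surely, the landscape $\xi_k:=\gc\log b-(X_{q(k+1)}-X_{qk})$ is admissible in $V$, and no $x\in\partial V$ satisfies $Y_n(x)=o(n)$.
\end{lemma}

\begin{proof}
Let $\Gamma_n:=\{v\in r_{n+1}\Z^d\colon\dist(v,V)<r_n\}$. Then $|\Gamma_n|\le Cb^{dn}$, and each $x\in\ol V$ has a point $v\in\Gamma_n$ with $|x-v|<r_n$. Define $\widehat a_k(v)$ and $\widehat\Psi_{k,l}(v)$ by \eqref{E:a} and \eqref{E:Psi} with $\ol B(v,2r_k)$ in place of $\ol B(x,r_k)$. For $k<n$ these dominate $a_k(x)$ and $\Psi_{k,l}(x)$.

For fixed $v$, the variables $\widehat a_k(v)$ are i.i.d.\ and $Ee^{c\,\widehat a_0(v)^2}<\infty$ for some $c>0$. The exponential Chebyshev inequality and a union bound show that, almost surely,
\[
\max_{v\in\Gamma_n}\sum_{k<n}\widehat a_k(v)^2=O(n).
\]
This gives the first half of (A1). It also gives $|Y_n(x)-Y_n(v)|\le\sum_{k<n}b^{k-n}\widehat a_k(v)=O(\sqrt n)$, uniformly in $x\in\ol V$.

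Next, $Y_n(v)=\gc n\log b-X_{qn}(v)$ satisfies $Ee^{-\gc Y_n(v)}=b^{-dn}$. Hence, for every real $\delta$,
\begin{equation}\label{E:first}
P\bigl(Y_n(v)\le\delta n\bigr)\le b^{-dn}e^{\gc\delta n}.
\end{equation}
Summing over $\Gamma_n$ with $\delta<0$ gives the second half of (A1). For $\delta>0$, the Markov inequality shows that eventually at most $e^{3\gc\delta n}$ points of $\Gamma_n$ satisfy $Y_n(v)\le2\delta n$. This gives (A2$'$). Only $O(b^{(d-1)n})$ points of $\Gamma_n$ lie within $r_n$ of $\partial V$, so \eqref{E:first} with a small $\delta>0$ proves the claim about $\partial V$.

We turn to (A3). For disjoint intervals $[k,l)$ the variables $\widehat\Psi_{k,l}(v)$ are independent, with the law of $\widehat\Psi_{0,l-k}(0)$. There are finitely many closed balls such that each $\ol B(p,r_1)$ with $|p|\le2$ contains one of them. By Lemma~\ref{lem-lower}, for each $\lambda>0$ there is $C_\lambda\ge e$ with
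\[
Ee^{\lambda\widehat\Psi_{0,\ell}(0)}\le C_\lambda e^\ell,\qquad\ell\ge1 .
\]
There are at most $3^n$ families of disjoint integer intervals in $[0,n)$. Consider those with at most $n/\log C_\lambda$ members. The probability that $\sum\widehat\Psi_{k,l}(v)\ge\delta n$ for some such family and some $v\in\Gamma_n$ is at most $Cb^{dn}3^ne^{2n-\lambda\delta n}$. For each $\delta>0$ this is summable once $\lambda$ is large, and (A3) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-1} from Proposition~\ref{prop-key}}
Choose $b$ with $12/b\le\epsilon$. Take a Whitney decomposition of $D$ with respect to the dyadic grid shifted by $(\frac13,\dots,\frac13)$. This gives countably many disjoint open cubes $V$ whose closures lie in $D$ and cover $D$. A point of $\partial V$ has a coordinate whose digits eventually alternate, so $\partial V\cap\BB=\emptyset$. By Lemmas~\ref{lem-coupling} and~\ref{lem-gauss}, almost surely $\partial V\cap T_{\gc}(h)=\emptyset$, and $T_{\gc}(h)\cap V=T(\xi')$ for an admissible landscape $\xi'$.

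Lemma~\ref{lem-digits} and Proposition~\ref{prop-key} now yield a homeomorphism $f_V$ that equals the identity outside $V$ and maps $\BB\cap V$ onto $T_{\gc}(h)\cap V$. Let $f:=f_V$ on each $V$, and $f:=\id$ elsewhere. Each $f_V-\id$ is $\epsilon$-Lipschitz and vanishes on $\partial V$. Cutting a segment where it leaves its first cube and where it enters its last one shows that $f-\id$ is $\epsilon$-Lipschitz. Since $\epsilon<1$, the map $f$ is a homeomorphism of $\R^d$. \qed

\section{Proof of the key proposition}\label{sec-3}

We first attach to an arbitrary finite measure $\mm$ a family of deformations of $\R^d$. Abbreviate $\mm_j(x):=\mm(B(x,r_j))$ and $\varrho:=5/4$. Note that $\varrho^3<2$.

\subsection{Sites and cutoff functions}
We call $x\in V$ \emph{calm at level $k\ge1$} if $\mm_{k+2}(x)>0$ and
\begin{equation}\label{E:calm}
\mm_j(x)\le\varrho^{\,k+2-j}\,\mm_{k+2}(x),\qquad 0\le j\le k+2 .
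\end{equation}
Let $S_k$ be a maximal set of points that are calm at level $k$ and at mutual distance at least $2r_{k+2}$. It is finite, and every point calm at level $k$ lies within $2r_{k+2}$ of it. Its elements are the \emph{sites of level $k$}. Sites of different levels are regarded as distinct, and $S_0:=\emptyset$.

\begin{lemma}\label{lem-cutoff}
Distinct sites of level $k$ are more than $r_{k-1}/2$ apart. For each $z\in S_k$ there is a $(2/r_k)$-Lipschitz function $\phi_z\colon\R^d\to[0,1]$ that equals $1$ on $B(z,r_k/4)$, vanishes outside $B(z,r_k)$, and is constant on $B(z',r_{k'})$ for every $k'>k$ and $z'\in S_{k'}$.
\end{lemma}

\begin{proof}
Suppose that distinct $z,z'\in S_k$ are within $r_{k-1}/2$, with $\mm_{k+2}(z)\le\mm_{k+2}(z')$. The balls of radius $r_{k+2}$ around them are disjoint and lie in $B(z,r_{k-1})$. So $2\mm_{k+2}(z)\le\mm_{k-1}(z)\le\varrho^3\mm_{k+2}(z)$, which is impossible.

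Now fix $z\in S_k$ and $k'>k$, and consider the sites of level $k'$ in $\ol B(z,2r_k)$. Let $z_0$ be the one with the smallest $\mm_{k'+2}$. The balls of radius $r_{k'+2}$ around these sites are disjoint and lie in $B(z_0,r_{k-1})$. By \eqref{E:calm} for $z_0$, there are at most $\varrho^{k'-k+3}$ such sites.

Remove from $[r_k/4,r_k]$ the intervals of half-length $r_{k'}$ centered at $|z'-z|$, for all these sites $z'$ and all $k'>k$. The removed length is at most $\sum_{i\ge1}2\varrho^{i+3}b^{-i}r_k\le r_k/4$. The remaining set $I$ thus has Lebesgue measure $|I|\ge r_k/2$, and
\[
\phi_z(x):=\bigl|I\cap[\,|x-z|,\infty)\bigr|\big/|I|
\]
has all the stated properties.
\end{proof}

The last property of $\phi_z$ prevents distortion from accumulating over scales.

\begin{lemma}\label{lem-lip}
Let $c_z\in\R^d$ satisfy $|c_z|\le2r_{j+1}$ for $z\in S_j$, and set
\begin{equation}\label{E:Fk}
F_k:=\id+\sum_{j<k}\sum_{z\in S_j}c_z\phi_z .
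\end{equation}
Then $F_k$ converges to a map $F$ with $\|F-F_k\|_\infty\le3r_{k+1}$. The maps $F_k-\id$ and $F-\id$ are $(4/b)$-Lipschitz. In particular, $F_k$ and $F$ are homeomorphisms of $\R^d$.
\end{lemma}

\begin{proof}
The balls $B(z,r_j)$, $z\in S_j$, are disjoint, so $\|F_{j+1}-F_j\|_\infty\le2r_{j+1}$. The gradient of $\phi_z$ vanishes a.e.\ outside $B(z,r_j)$, and it vanishes on the balls $B(z',r_{j'})$ of all sites of higher level. So at a.e.\ point at most one term of the sum in \eqref{E:Fk} has a non-zero derivative. Each term is $(4/b)$-Lipschitz, and hence so are the sum and its limit.
\end{proof}

\subsection{Chains}
We call $z^+\in S_{k+1}$ the \emph{successor} of $z\in S_k$ if $|z^+-z|\le4r_{k+2}$. By Lemma~\ref{lem-cutoff}, a site has at most one successor and at most one predecessor. The sites therefore split into finite or infinite \emph{chains}. If $z\in S_j$ and $w$ is a later site of its chain, then
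\begin{equation}\label{E:chain}
|w-z|\le5r_{j+2}.
\end{equation}
We say that $x$ \emph{follows} $z\in S_k$ if $|x-z|\le5r_{k+2}$. A point follows at most one site of each level. If it follows a site, then it follows its predecessor, because $5r_{k+2}+4r_{k+1}\le5r_{k+1}$. The sites followed by $x$ thus form initial segments of chains.

\begin{lemma}\label{lem-segments}
Let $x\in V$, suppose that $\mm_n(x)>0$, and set $\beta:=2+5\log\bigl(\mm(\R^d)/\mm_n(x)\bigr)$. The sites of level less than $n$ that are followed by $x$ form at most $2\beta+1$ initial segments of chains. They occupy all but at most $\beta$ of the levels $0,\dots,n-1$.
\end{lemma}

\begin{proof}
We use the record argument from Pliss' lemma~\cite{Pliss}. Let $p_j:=\log\mm_j(x)+j\log\varrho$. Then $x$ is calm at level $k\ge1$ exactly when $p_{k+2}=\max_{j\le k+2}p_j$. The running maximum of $(p_j)$ increases only at such record times, and by at most $\log\varrho$ each time. So there are at least $(p_n-p_0)/\log\varrho$ record times in $\{1,\dots,n\}$. As $1/\log\varrho<5$, the point $x$ is calm at all but at most $\beta$ of the levels $0,\dots,n-1$.

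At each calm level $k$, the point $x$ follows a site within distance $2r_{k+2}$. If $k$ and $k+1$ are both calm, these two sites are within $4r_{k+2}$, so one succeeds the other. A segment can therefore end at a level $k<n-1$ only if $k$ or $k+1$ is not calm.
\end{proof}

Starting from its first site, cut each chain into consecutive \emph{blocks} of lengths $1,2,3,\dots$. Discard an incomplete piece at the end of a finite chain. If a block occupies the levels $[k,l)$, we call its site of level $k$ the \emph{head} and its site of level $l-1$ the \emph{tip}.

An initial segment of length $\ell$ consists of at most $\sqrt{2\ell}$ blocks, each of length at most $\sqrt{2\ell}$, and at most $\sqrt{2\ell}$ further sites. Lemma~\ref{lem-segments} and the Cauchy--Schwarz inequality give the following.

\begin{lemma}\label{lem-blocks}
Suppose that $x\in V$ and $\log\mm_n(x)=o(n)$. Consider the blocks with levels in $[0,n)$ all of whose sites are followed by $x$. There are $o(n)$ of them, each has length at most $\sqrt{2n}$, and they occupy all but $o(n)$ of the levels in $[0,n)$.
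\end{lemma}

\subsection{Proof of Proposition~\ref{prop-key}}
Build sites, cutoffs and blocks for $\xi$ from the measure in (A2). Do the same for $\xi'$, marking the resulting objects with a prime. We will choose coefficients $c_z$ and $c'_{z'}$ level by level. They define $F_k,F$ and $F_k',F'$ as in Lemma~\ref{lem-lip}, and we set
\[
f_k:=(F_k')^{-1}\circ F_k,\qquad f:=(F')^{-1}\circ F .
\]

\smallskip\noindent\emph{Step 1: The construction.}
Suppose that the coefficients of all levels below $k$ have been chosen, so that $f_k$ is defined. Consider a block of $\xi$ with levels $[k,l)$, head $z$ and tip $w$. Call it \emph{active} if
\begin{equation}\label{E:active}
B(z,r_k)\subseteq V\quad\text{and}\quad Y_k(w)<Y'_k\bigl(f_k(w)\bigr).
\end{equation}
In that case pick a \emph{goal} $y\in\ol B(f_k(w),r_{k+1})$ that minimizes $Y'_l-Y'_k$ over this ball, and set
\begin{equation}
c_z:=F'_k(y)-F_k(w).
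\end{equation}
Since $F_k(w)=F'_k(f_k(w))$, we have $|c_z|\le2r_{k+1}$. All other sites of level $k$ get $c_z:=0$. The coefficients $c'_{z'}$ of level $k$ are defined by the same rule with the two landscapes interchanged and $f_k^{-1}$ in place of $f_k$.

The maps $F$ and $F'$ equal the identity outside $V$. So does $f$, and hence $f(V)=V$. By Lemma~\ref{lem-lip}, the maps $f_k^{\pm1}$, $f$ and $(F')^{-1}$ are $2$-Lipschitz. The identity $f-\id=(F-\id)-(F'-\id)\circ f$ gives $\Lip(f-\id)\le12/b$. We also have $|F'(f(x))-F'(f_k(x))|\le\|F-F_k\|_\infty+\|F'-F'_k\|_\infty$, and so
\begin{equation}\label{E:ffk}
\|f-f_k\|_\infty\le12r_{k+1}.
\end{equation}

The construction is symmetric in $\xi$ and $\xi'$, so it remains to prove $f(T(\xi))\subseteq T(\xi')$. Fix $x\in T(\xi)$ and let $x':=f(x)$. By (A1), it suffices to rule out that, for some $\delta>0$,
\begin{equation}\label{E:contra}
Y'_n(x')>3\delta n\qquad\text{for infinitely many }n .
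\end{equation}
From now on $n$ is a large such integer.

\smallskip\noindent\emph{Step 2: Only one side moves.}
Let $s<n$ be the largest integer with $Y'_s(x')\le2\delta n$. Since $Y'_{s+1}(x')>2\delta n$, we have $s\to\infty$ as $n\to\infty$. For $k\le n$ and $p\in B(x,r_{k-1})$, condition (A1) gives
\[
|Y_k(p)-Y_k(x)|\le\sum_{j<k}b^{j-k+1}a_j(x)=O(\sqrt n),
\]
and the same holds for $Y'_k$ near $x'$. As $\max_{k\le n}|Y_k(x)|=o(n)$, we conclude that for large $n$,
\begin{equation}\label{E:gap}
Y_k(p)<Y'_k(p')\quad\text{for all }s<k\le n,\ p\in B(x,r_{k-1}),\ p'\in B(x',r_{k-1}).
\end{equation}

Consider a block of $\xi'$ whose head has level $k\in(s,n]$ and lies within $2r_k$ of $x'$. By \eqref{E:chain}, its tip $w'$ is within $3r_k$ of $x'$. By \eqref{E:ffk}, the point $f_k^{-1}(w')$ is within $7r_k$ of $x$. So \eqref{E:gap} shows that this block is not active. In other words,
\begin{equation}\label{E:idle}
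c'_{z'}=0\quad\text{for all }s<k\le n\text{ and all }z'\in S'_k\text{ with }|z'-x'|\le2r_k .
\end{equation}

\smallskip\noindent\emph{Step 3: The goals are reached.}
Let $\mathcal I_n$ be the family of level intervals $[k,l)$, with $k>s$, of the blocks described in Lemma~\ref{lem-blocks}. Fix one of these blocks, with sites $z_k,\dots,z_{l-1}=w$. Since $x$ follows $w$, we have $|x-w|\le5r_{l+1}$. By \eqref{E:ffk},
\begin{equation}\label{E:near}
|f_j(w)-x'|\le10r_{l+1}+12r_{j+1}\le22r_{j+1},\qquad k\le j\le l .
\end{equation}
As $s$ is large, $B(z_k,r_k)\subseteq V$. By \eqref{E:gap} the block is therefore active. Since $f_k(w)\in\ol B(x',r_k)$, its goal $y$ satisfies
\begin{equation}\label{E:goal}
Y'_l(y)-Y'_k(y)\le\Psi'_{k,l}(x').
\end{equation}

We claim that $f_l(w)=y$. By Lemma~\ref{lem-cutoff} and \eqref{E:chain}, for $k\le j<l$ the only site of level $j$ within $r_j$ of $w$ is $z_j$. We have $\phi_{z_k}(w)=1$, and $c_{z_j}=0$ for $j>k$ because $z_j$ is not a head. Hence
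\begin{equation}\label{E:Fw}
F_j(w)=F'_k(y),\qquad k<j\le l .
\end{equation}
Next we show by induction that $F'_j(y)=F'_k(y)$ for $k\le j\le l$. Assume this for some $j<l$. If $j=k$, then $|y-f_k(w)|\le r_{k+1}$. If $j>k$, then $y=f_j(w)$ by \eqref{E:Fw}. In both cases \eqref{E:near} gives $|y-x'|\le r_j$. By \eqref{E:idle}, all sites of $S'_j$ within $r_j$ of $y$ have zero coefficient. So $F'_{j+1}(y)=F'_j(y)$, which completes the induction.

Together with \eqref{E:Fw} this proves the claim, and \eqref{E:near} gives $|y-x'|\le r_l$. Therefore $|\xi'_j(x')-\xi'_j(y)|\le b^{j-l}a'_j(x')$ for $k\le j<l$. Combining this with \eqref{E:goal}, we get
\begin{equation}\label{E:block}
Y'_l(x')-Y'_k(x')\le\Psi'_{k,l}(x')+\max_{k\le j<l}a'_j(x').
\end{equation}

\smallskip\noindent\emph{Step 4: Conclusion.}
By Lemma~\ref{lem-blocks}, the family $\mathcal I_n$ has $o(n)$ members and covers all but $o(n)$ of the levels in $[s,n)$. Let $E_n$ consist of the uncovered levels together with one level attaining the maximum in \eqref{E:block} for each block. Then $|E_n|=o(n)$ and
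\[
\delta n<Y'_n(x')-Y'_s(x')\le\sum_{[k,l)\in\mathcal I_n}\Psi'_{k,l}(x')+\sum_{j\in E_n}a'_j(x').
\]
The first sum is at most $o(n)$ by (A3). The second is $o(n)$ by (A1) and the Cauchy--Schwarz inequality. This rules out \eqref{E:contra} and proves the proposition. \qed

\subsection{Proof of Corollary~\ref{cor-5}}
We use the following result, \cite[Theorem~1.1]{BGL}. Let $\psi>0$ be bounded, continuous and decreasing, with $\sqrt{1+t}\,\psi(t)\to\infty$. Let $\mathcal H_\psi$ be the Hausdorff measure with gauge
\[
\chi_\psi(r):=\int_{\log(1/r)}^\infty e^{-\sqrt{1+t}\,\psi(t)}\,\dd t .
\]
If $\int_1^\infty\psi(t)t^{-1}\dd t<\infty$, then almost surely every Borel set of positive $Z^D$-mass has infinite $\mathcal H_\psi$-measure. If the integral diverges, then almost surely $Z^D$ is carried by an $\mathcal H_\psi$-null set.

For the first claim take $\psi(t)=[\log(2+t)]^{-2}$. The set $\{x\in D\colon N_n(F(x))\le n^\alpha\}$ is covered by $\exp\{O(n^\alpha\log n)\}$ balls of radius $O(2^{-n})$. The gauge of each ball is $\exp\{-n^{1/2+o(1)}\}$. The points that lie in infinitely many of these sets thus form an $\mathcal H_\psi$-null set, which is then $Z^D$-null.

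For the second claim take $\psi(t)=1/\log(2+t)$, and let $A\subseteq D$ be an $\mathcal H_\psi$-null carrier. For each $i\ge1$, cover $A$ by sets of diameter less than $1/i$ whose gauges sum to at most $2^{-i}$. Place at a point of each set a mass equal to its gauge. The resulting finite measure $\mm$ satisfies
\begin{equation}\label{E:sqrt}
\liminf_{n\to\infty}\,n^{-1/2}\log\bigl(1/\mm_n(x)\bigr)=0,\qquad x\in A .
\end{equation}
Take $V:=D$ and $b$ with $4/b\le\epsilon$, and build the chains of $\mm$. Consider a chain with first site $z\in S_k$, and let $w$ be its last site or its limit point. Pick $y\in r_{k+2}\Z^2$ within $r_{k+1}$ of $F_k(w)$ and set $c_z:=y-F_k(w)$. All other coefficients are zero.

Suppose that $x$ follows this chain on the levels $[k,l)$. As in \eqref{E:Fw}, we have $F_l(w)=y$. Also $|x-w|\le10r_{l+1}$, and so $|F(x)-y|\le23r_{l+1}<r_l$. The digits number $q(k+2)+1,\dots,ql$ of each coordinate of $F(x)$ are therefore all equal. By Lemma~\ref{lem-segments},
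\[
N_{qn}(F(x))\le C\bigl(1+\log(\mm(\R^2)/\mm_n(x))\bigr).
\]
The claim follows from \eqref{E:sqrt}. \qed

\section{Failure of smooth equivalence}\label{sec-4}

Here we prove Theorem~\ref{thm-2}. At small scales a $C^1$ map is affine to high accuracy. It cannot then steer all points of a large grid at once.

By countability, we may fix an open cube $V$ with $\ol V\subseteq D$ and an integer $L$. We consider only maps $f\colon U\to V$ on a ball $U$, with $Df$ uniformly continuous and $\|Df\|,\|(Df)^{-1}\|\le L$. We use the coupling of Lemma~\ref{lem-coupling}.

\subsection{A uniform bound on grid averages}
Let $C_0:=\sqrt d\,(L+d+3)$ and $c_d:=(d+1)^2$. Fix an integer $m$ such that $\lambda:=2^{dm/2}$ satisfies $(c_d+3)/\lambda\le\frac12\gc\log2$, and let $H:=2^{-m}\{0,\dots,2^m-1\}^d$. For $k<l$, a point $p\in\R^d$ and a matrix $A$ with $\|A\|,\|A^{-1}\|\le2L$, define
\begin{equation}\label{E:Xi}
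\Xi_{k,l}(p,A):=\frac1{|H|}\sum_{v\in H}\ \sup_{B(p+2^{-k}Av,\,C_02^{-l})}(X_l-X_k).
\end{equation}
The centers of these balls are at mutual distance at least $2^{-k-m}/(2L)$. So all but a bounded number of the layers $k,\dots,l-1$ take independent values at them. The average of $X_l-X_k$ over the centers is thus centered normal with variance at most $C+(l-k)\lambda^{-2}$. It differs from \eqref{E:Xi} by at most an average of terms $C_0\sum_{k\le j<l}2^{j-l}\sup|\nabla\zeta_j|$, with suprema over balls of radius $C_0$. These have uniform Gaussian tails. By the Cauchy--Schwarz inequality,
\begin{equation}\label{E:Ximoment}
Ee^{\lambda\Xi_{k,l}(p,A)}\le C_1e^{l-k}
\end{equation}
for a constant $C_1\ge e$ that does not depend on $k,l,p,A$.

A \emph{path of depth $n$ with $J$ steps} consists of integers $0\le k_0<\dots<k_J=n$ and, for $0\le i<J$, of the following data:
\begin{itemize}
\item a point $p_i\in2^{-k_{i+1}}\Z^d$ within $C_02^{-k_i}$ of a point of $V$ that is the same for all $i$;
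\item a matrix $A_i$ with entries in $2^{-(k_{i+1}-k_i)}\Z$ and $\|A_i\|,\|A_i^{-1}\|\le2L$.
\end{itemize}
There are at most $2^n$ choices of the $k_i$. There are at most $C2^{dk_1}$ choices of $p_0$, at most $C2^{d(k_{i+1}-k_{i-1})}$ choices of $p_i$ given $p_{i-1}$, and at most $C2^{d^2(k_{i+1}-k_i)}$ choices of $A_i$. So the number of paths is at most $C_2^Je^{c_dn}$ for some $C_2\ge1$.

The variables $\Xi_{k_i,k_{i+1}}(p_i,A_i)$ along a path are independent. By \eqref{E:Ximoment} and a union bound, almost surely for all large $n$, every path of depth $n$ with $J\le n/\log(C_1C_2)$ steps satisfies
\begin{equation}\label{E:paths}
\sum_{i<J}\Xi_{k_i,k_{i+1}}(p_i,A_i)\le\frac{(c_d+3)n}\lambda\le\frac12\gc\,n\log2 .
\end{equation}
Indeed, the probability that this fails for a given $n$ is at most $ne^{-n}$.

\subsection{Proof of Theorem~\ref{thm-2}}
Let $f$ be as above and let $\omega$ be the modulus of continuity of $Df$. Choose $k_0<k_1<\cdots$ such that the gaps $\ell_i:=k_{i+1}-k_i$ tend to infinity and $\omega(\sqrt d\,2^{-k_i})\le2^{-\ell_i}$. Taking $k_0$ large, we can arrange that $\ell_i>m$ and $2^{\ell_i}\ge2dL$ for all $i$. We can also find $x_0\in2^{-k_0}\Z^d$ with $x_0+2^{-k_0}[0,1]^d\subseteq U$.

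Given $x_i\in2^{-k_i}\Z^d$, round $f(x_i)$ to a point $p_i\in2^{-k_{i+1}}\Z^d$, and round $Df(x_i)$ to a matrix $A_i$ with entries in $2^{-\ell_i}\Z$. Then $\|A_i\|,\|A_i^{-1}\|\le2L$. Let $v_i\in H$ index the smallest term in the average $\Xi_{k_i,k_{i+1}}(p_i,A_i)$, and set $x_{i+1}:=x_i+2^{-k_i}v_i$.

The limit $x:=\lim x_i$ lies in $U$. Beyond position $k_0$, its digits vanish except in the $m$ positions after each $k_i$. Since $\ell_i\to\infty$, we have $x\in\BB$. Taylor's formula and the choice of $\ell_i$ give
\[
|f(x)-p_i-2^{-k_i}A_iv_i|<C_02^{-k_{i+1}}\quad\text{and}\quad|f(x)-p_i|\le C_02^{-k_i}.
\]
So the data $(k_i,p_i,A_i)$ form paths, and $(X_{k_{i+1}}-X_{k_i})(f(x))\le\Xi_{k_i,k_{i+1}}(p_i,A_i)$ for each $i$. As $J/k_J\to0$, the bound \eqref{E:paths} gives $X_{k_J}(f(x))\le X_{k_0}(f(x))+\frac12\gc k_J\log2$ for all large $J$. Hence $f(x)\notin T_{\gc}(h)$. \qed

\section{Subcritical rigidity}\label{sec-5}

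Fix $0<\gamma<\gc$ and $L\ge1$, and abbreviate $s_\gamma:=d-\gamma^2/2$. By Lemma~\ref{lem-coupling}, it suffices to prove Theorem~\ref{thm-3} for the chaos $\mu$ of $X$. We write $Q_k(x)$ for the half-open dyadic cube of side $2^{-k}$ that contains $x$. Densities of sets of integers are asymptotic densities.

\subsection{Magnified measures}
Let $\Phi_{x,k}(y):=2^k(y-x)$, and define
\[
w_k(x):=2^{-dk}\exp\Bigl\{\gamma X_k(x)-\frac{\gamma^2}2k\log2\Bigr\},\qquad\mu_{x,k}:=\frac{(\Phi_{x,k})_*\mu}{w_k(x)} .
\]
With $\zeta^x_j:=\zeta_j(2^jx+\cdot\,)$ we have
\begin{equation}\label{E:decomp}
\mu_{x,k}=e^{\varphi_{x,k}}\mu_x^{(k)},\qquad\varphi_{x,k}(z):=\gamma\sum_{j<k}\bigl[\zeta^x_j(2^{j-k}z)-\zeta^x_j(0)\bigr],
\end{equation}
where $\mu_x^{(k)}$ is the chaos of the field $\sum_{i\ge0}\zeta^x_{k+i}(2^i\cdot\,)$.

For $\alpha\in\{0,\gamma\}$, let $P_x^\alpha$ be the law under which each layer is shifted by $\alpha$ times its covariance with its own value at $x$. The shift of the $j$-th layer vanishes outside $B(x,2^{-j})$, and the fields $\zeta^x_j$ are i.i.d.\ under $P_x^\alpha$. We use the Peyri\`ere--Girsanov formula~\cite{Kahane,BP},
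\begin{equation}\label{E:Peyriere}
E\int\mu(\dd x)\,G\bigl(x,(\zeta_j)\bigr)=\int\dd x\,E_x^\gamma\,G\bigl(x,(\zeta_j)\bigr),\qquad G\ge0 .
\end{equation}
Suppose that a property holds $P_x^\alpha$-a.s.\ for every $x$ and both values of $\alpha$. By \eqref{E:Peyriere} and Fubini's theorem, it then almost surely holds at Lebesgue-a.e.\ $x$ and at $\mu$-a.e.\ $x$. We express this by saying that it holds at \emph{typical} $x$.

We will observe the magnified measures in the off-center window
\[
W:=B(5e_1,1).
\]
Let $\KK_R$ be the compact set of $R$-Lipschitz functions $\ol W\to[-R,R]$. Call $k$ \emph{$(K,R)$-good for $x$} if $\mu_{x,k}(B(0,K))\le R$ and $\varphi_{x,k}|_{\ol W}\in\KK_R$.

\begin{lemma}\label{lem-good}
For each $K\ge6$ there is $R<\infty$ such that, at typical $x$, the $(K,R)$-good integers have lower density at least $9/10$. Moreover, almost surely, $\mu(Q_n(x))\le2^{-s_\gamma n+o(n)}$ at $\mu$-a.e.\ $x$.
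\end{lemma}

\begin{proof}
Work under $P_x^\alpha$ and extend $(\zeta_j^x)$ to an i.i.d.\ sequence indexed by $\Z$. On $\ol B(0,K)$, both $|\varphi_{x,k}|$ and $|\nabla\varphi_{x,k}|$ are at most
\[
\gamma K\sum_{-\infty<j<k}2^{j-k}\sup_{\ol B(0,K)}|\nabla\zeta_j^x| .
\]
This quantity and $\mu_x^{(k)}(B(0,K))$ form a stationary ergodic sequence in $k$. Both are a.s.\ finite. For the second one and $\alpha=\gamma$, this follows from \eqref{E:Peyriere} and translation invariance. By the ergodic theorem, for large $R'$ the set of $k$ where both are at most $R'$ has a density, which is at least $9/10$. By \eqref{E:decomp}, all these $k$ are good with $R:=R'e^{R'}$.

Since this set has a positive density, it contains some $k=n-o(n)$ with $k\le n$. Taking $K>\sqrt d$ gives $\mu(Q_n(x))\le Rw_k(x)$. Under $P_x^\gamma$, the law of large numbers gives $w_k(x)=2^{-s_\gamma k+o(k)}$.
\end{proof}

Next we measure how much a measure resembles the image of another one. Set
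\[
\Lambda:=6L+\sqrt d,\qquad K_0:=2L\Lambda,
\]
and let $\mathcal P$ be the compact set of probability measures on $\ol B(0,\Lambda)$. For $\pi\in\mathcal P$, let $\GG^{\rm bi}(\pi)$ be the set of $L$-bi-Lipschitz maps $\supp\pi\to\ol B(0,K_0)$. Let $\GG^{\rm aff}(\pi)$ consist of those that are restrictions of $L$-bi-Lipschitz affine maps of $\R^d$. Let $\dd_W(\sigma,\sigma')$ be the supremum of $|\int u\,\dd\sigma-\int u\,\dd\sigma'|$ over all $1$-Lipschitz functions $u$ that vanish outside $W$. For $\star\in\{{\rm aff},{\rm bi}\}$ define
\begin{equation}
\Delta_R^\star(\sigma,\pi):=\inf\bigl\{\dd_W(\sigma,c\,g_*\pi)\colon0\le c\le R,\ g\in\GG^\star(\pi)\bigr\}.
\end{equation}

This infimum is attained, and it is lower semicontinuous in $(\sigma,\pi)$. To see this, let $\pi_n\to\pi$ weakly and $g_n\in\GG^\star(\pi_n)$. Extend the $g_n$ to $L$-Lipschitz maps on $\ol B(0,\Lambda)$, affine if $\star={\rm aff}$, and pass to a uniform limit $g$ along a subsequence. Each point of $\supp\pi$ is a limit of points of $\supp\pi_n$. Hence $g\in\GG^\star(\pi)$ and $(g_n)_*\pi_n\to g_*\pi$.

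Finally, let $\nu$ be a finite measure with compact support. For $y\in\R^d$, let $y_k$ be the lower corner of $Q_k(y)$ and set $B_{y,k}:=\ol B(y_k,\Lambda2^{-k})$. The constants were chosen so that
\begin{equation}\label{E:balls}
\ol B(y,6L2^{-k})\subseteq B_{y,k}\subseteq B(y,K_02^{-k}/L).
\end{equation}
When $\nu(B_{y,k})>0$, let $\nu_{y,k}\in\mathcal P$ be the normalized image of $\nu|_{B_{y,k}}$ under $\Phi_{y_k,k}$.

\begin{proposition}\label{prop-few}
Let $\star\in\{{\rm aff},{\rm bi}\}$. For each $R$ there is $\epsilon>0$ such that the following holds for every fixed $\nu$ as above. At typical $x$, and simultaneously for all $y\in\R^d$, the set of $k$ such that
\begin{equation}\label{E:resemble}
\varphi_{x,k}|_{\ol W}\in\KK_R,\qquad\nu(B_{y,k})>0\qquad\text{and}\qquad\Delta^\star_R(\mu_{x,k},\nu_{y,k})\le\epsilon
\end{equation}
has upper density at most $1/2$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm-3} from Proposition~\ref{prop-few}}
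We need a deterministic lemma, based on Kakutani's Hellinger martingale. Let $\widetilde\mu$ be a finite measure and let $m\ge1$. For a dyadic cube $Q$ charged by both $\mu$ and $\widetilde\mu$, set
\[
v(Q):=\sum_{Q'}\Bigl|\frac{\mu(Q')}{\mu(Q)}-\frac{\widetilde\mu(Q')}{\widetilde\mu(Q)}\Bigr|,
\]
where $Q'$ runs over the dyadic subcubes $m$ generations below $Q$. For other cubes set $v(Q):=0$.

\begin{lemma}\label{lem-hellinger}
For $\mu$-a.e.\ $x\in\supp\widetilde\mu$ there is $C(x)<\infty$ such that, for all $n\ge m$,
\[
\sum_{k\le n-m}v\bigl(Q_k(x)\bigr)^2\le C(x)+4\sum_{n-m<j\le n}\log\frac{\mu(Q_j(x))}{\widetilde\mu(Q_j(x))}.
\]
\end{lemma}

\begin{proof}
Two probability vectors at $\ell^1$-distance $v$ satisfy $\sum_i\sqrt{p_ip_i'}\le e^{-v^2/8}$. So, for each $0\le i<m$, the sequence
\[
\Bigl(\frac{\widetilde\mu(Q_{i+jm}(x))}{\mu(Q_{i+jm}(x))}\Bigr)^{1/2}\exp\Bigl\{\frac18\sum_{0\le j'<j}v\bigl(Q_{i+j'm}(x)\bigr)^2\Bigr\},\qquad j\ge0,
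\]
is a non-negative supermartingale when $x$ is sampled from $\mu$ normalized on a dyadic unit cube. It is therefore bounded for $\mu$-a.e.\ $x$. Take logarithms and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
We first choose the constants. By the ergodic theorem for the doubling map and the Borel--Cantelli lemma, there is an integer $m_0\ge3$ such that Lebesgue-a.e.\ $x$ has the following two properties:
\begin{enumerate}
\item[(i)] $B(x,K_02^{-k})\subseteq Q_{k-m_0}(x)$ for a set of $k$ of density at least $9/10$;
\item[(ii)] $B(x,2^{-n}/n^2)\subseteq Q_n(x)$ for all large $n$.
\end{enumerate}
Since the mean of $\mu$ is Lebesgue measure, these almost surely hold $\mu$-a.e. Let $R$ be given by Lemma~\ref{lem-good} for $K:=\sqrt d\,2^{m_0}+1$. Let $\epsilon$ be given by Proposition~\ref{prop-few} for this $R$ and $\star={\rm bi}$. Pick $\eta>0$ and an integer $m$ with $R(\eta+2\sqrt d\,2^{m_0-m})\le\epsilon$, and set $\delta:=\eta^2/(80m)$.

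Let $\dim_{\rm H}(A)<s_\gamma+\delta$. We may assume that $A$ is bounded. For each $i\ge1$, cover $A$ by open balls centered in $A$ whose radii $r$ satisfy $\sum r^{s_\gamma+\delta}\le2^{-i}$. Put mass $r^{s_\gamma+\delta}$ at each center. This defines a deterministic finite measure $\nu$ on $A$ such that, for each $y\in A$,
\begin{equation}\label{E:nu}
\nu(B(y,r))\ge r^{s_\gamma+\delta}\qquad\text{for arbitrarily small }r>0 .
\end{equation}

Work on the almost sure event where Lemma~\ref{lem-good}, Proposition~\ref{prop-few} for this $\nu$, and (i)--(ii) hold at $\mu$-a.e.\ point. Suppose that $f\colon A\to\R^d$ is $L$-bi-Lipschitz and that $f(A)$ is not $\mu$-null. Extend $f$ to $\ol A$ and let $\widetilde\mu:=f_*\nu$. We can then find $y\in A$ such that $x:=f(y)$ satisfies all these conclusions and that of Lemma~\ref{lem-hellinger}.

By \eqref{E:nu} and (ii), there are infinitely many $n$ with $\widetilde\mu(Q_n(x))\ge2^{-(s_\gamma+2\delta)n}$. For large such $n$, Lemmas~\ref{lem-good} and~\ref{lem-hellinger} give
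\[
\sum_{k\le n-m}v(Q_k(x))^2\le8m\delta n=\eta^2n/10 .
\]
So at least $7n/10-o(n)$ of the integers $k\le n$ are $(K,R)$-good for $x$, satisfy the inclusion in (i), and have $v(Q)\le\eta$ for $Q:=Q_{k-m_0}(x)$. We now show that each such $k$ satisfies \eqref{E:resemble} with $\star={\rm bi}$. This will contradict Proposition~\ref{prop-few}.

Since $k$ is good and $Q\subseteq B(x,K2^{-k})$, we have $\mu(Q)\le Rw_k(x)$. Let
\[
\sigma:=\frac{\mu(Q)}{\widetilde\mu(Q)\,w_k(x)}\,(\Phi_{x,k})_*\widetilde\mu .
\]
The cube $\Phi_{x,k}(Q)$ contains $W$, and its subcubes $m$ generations below have diameter $\sqrt d\,2^{m_0-m}$. The test functions defining $\dd_W$ are bounded by one. Therefore
\[
\dd_W(\mu_{x,k},\sigma)\le R\bigl(\eta+2\sqrt d\,2^{m_0-m}\bigr)\le\epsilon .
\]
By \eqref{E:balls}, the ball $B_{y,k}$ contains $f^{-1}(x+2^{-k}W)$, and $f$ maps $\ol A\cap B_{y,k}$ into $B(x,K_02^{-k})\subseteq Q$. So $\sigma$ agrees on $W$ with $c\,g_*\nu_{y,k}$, where
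\[
g:=\Phi_{x,k}\circ f\circ\Phi_{y_k,k}^{-1}\in\GG^{\rm bi}(\nu_{y,k}),\qquad c:=\frac{\mu(Q)}{w_k(x)}\,\frac{\nu(B_{y,k})}{\widetilde\mu(Q)}\le R .
\]
This proves \eqref{E:resemble}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-4}]
For (1), compose the map of Theorem~\ref{thm-1} for $h'$ with the inverse of the map for $h$. For (2), recall that almost surely $T_\gamma(h)$ has dimension $s_\gamma$ and carries the non-zero measure $M_\gamma$. If $\dim_{\rm H}(A)\ne s_\gamma$, there is nothing to prove. Otherwise apply Theorem~\ref{thm-3} for all integers $L$. For the last claim, condition on $h'$ and take $A:=T_\gamma(h')$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-few}}
We first reduce the proposition to the claim that an exact resemblance has probability zero:
\begin{equation}\label{E:null}
P\bigl(\Delta_R^\star(e^\varphi\mu,\pi)=0\bigr)=0\qquad\text{for all }R<\infty,\ \varphi\in\KK_R,\ \pi\in\mathcal P .
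\end{equation}
We then verify \eqref{E:null} for affine maps by counting parameters. Finally, the proposition for affine maps yields \eqref{E:null} for bi-Lipschitz maps. The three lemmas below, applied in this order, prove Proposition~\ref{prop-few}.

\begin{lemma}\label{lem-count}
If \eqref{E:null} holds for a class $\star$, then Proposition~\ref{prop-few} holds for that class.
\end{lemma}

\begin{proof}
Let $p(\epsilon)$ be the supremum of $P(\Delta_R^\star(e^\varphi\mu,\pi)\le\epsilon)$ over $\varphi\in\KK_R$ and $\pi\in\mathcal P$. We claim that $p(\epsilon)\to0$ as $\epsilon\downarrow0$. Otherwise, by compactness, there are $\varphi_n\to\varphi$, $\pi_n\to\pi$ and $\epsilon_n\to0$ for which these probabilities stay bounded away from zero. With positive probability, infinitely many of the events then occur. By lower semicontinuity this contradicts \eqref{E:null}.

Now fix $x$ and work under $P_x^\alpha$. The restriction $\mu_x^{(k)}|_W$ is determined by the layers $j\ge k$ on the set
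\[
W_k:=x+2^{-k}W\subseteq\bigl\{z\colon4\cdot2^{-k}<|z-x|<6\cdot2^{-k}\bigr\}.
\]
The functions $\varphi_{x,k}|_{\ol W}$, $k\ge0$, involve the $j$-th layer only on $\ol B(x,3\cdot2^{-j})$. This ball and the sets $W_0,\dots,W_j$ are at mutual distance at least $2^{-j}$. The shift of the $j$-th layer vanishes on $W_0,\dots,W_j$. It follows that the measures $\mu_x^{(k)}|_W$, $k\ge0$, are i.i.d.\ copies of $\mu|_W$ and are independent of all the functions $\varphi_{x,k}|_{\ol W}$.

Given these functions, and for fixed $y$, the events \eqref{E:resemble} are thus independent and have probability at most $p(\epsilon)$ each. For $k<n$ they depend on $y$ only through $Q_n(y)$, and they fail unless $y$ is within a bounded distance of $\supp\nu$. So the probability that, for some $y$, at least $n/2$ of them occur is at most $C(\nu)\,2^{dn}\,2^n\,p(\epsilon)^{n/2}$. This is summable once $p(\epsilon)<2^{-2d-2}$.
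\end{proof}

\begin{lemma}\label{lem-aff}
The statement \eqref{E:null} holds for $\star={\rm aff}$.
\end{lemma}

\begin{proof}
Let $J:=d^2+d+2$. Pick distinct points $p_1,\dots,p_J\in W$ and set $\psi_i(z):=E[\zeta_0(z)\zeta_0(p_i)]$. The covariance function of $\zeta_0$ has compact support, so its Fourier transform is analytic and hence positive a.e. The matrix $(\psi_i(p_j))$ is therefore positive definite. Gaussian regression gives $\zeta_0=\sum_it_i\psi_i+\zeta^\perp$, where $t\in\R^J$ is a non-degenerate Gaussian vector independent of $\zeta^\perp$. So on $W$ we have $e^\varphi\mu=e^{\gamma\sum t_i\psi_i}\sigma$, where $\sigma$ is independent of $t$ and has full support.

Let $u\ge0$ be smooth, compactly supported in $W$ and positive at each $p_i$. The map
\[
t\mapsto\Bigl(\int u\,\psi_i\,e^{\gamma\sum_jt_j\psi_j}\,\dd\sigma\Bigr)_{i\le J}
\]
is smooth. Its Jacobian matrix is $\gamma$ times a Gram matrix of linearly independent functions, so the map is a local diffeomorphism. Hence the random vector $(\int u\psi_ie^\varphi\dd\mu)_{i\le J}$ has an absolutely continuous law.

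On the event in \eqref{E:null}, this vector equals $(c\int(u\psi_i)\circ g\,\dd\pi)_{i\le J}$ for some number $c$ and some affine map $g$. The latter vectors form the image of $\R^{J-1}$ under a fixed smooth map, which is a Lebesgue null set in $\R^J$.
\end{proof}

\begin{lemma}\label{lem-bi}
The statement \eqref{E:null} holds for $\star={\rm bi}$.
\end{lemma}

\begin{proof}
Fix $\varphi$ and $\pi$. Let $R_0$ be given by Lemma~\ref{lem-good} for $K=K_0$. By Lemmas~\ref{lem-count} and~\ref{lem-aff}, Proposition~\ref{prop-few} is available for affine maps. We apply it with $\nu:=\pi$ and with $2R_0$ in place of $R$. Work on the almost sure event where both conclusions hold at Lebesgue-a.e.\ point and $\mu$ has full support.

Suppose that $e^\varphi\mu=c\,g_*\pi$ on $W$ for some $c$ and some $g\in\GG^{\rm bi}(\pi)$. Then $W$ is contained in the compact set $g(\supp\pi)$. So $g^{-1}$ is an $L$-bi-Lipschitz map on $W$, and $g^{-1}(W)$ is open by invariance of domain. By Rademacher's theorem, we can pick $x\in W$ at which $g^{-1}$ is differentiable and both conclusions hold. Then $g$ is differentiable at $y:=g^{-1}(x)$, and its tangent affine map $\widehat g$ at $y$ is $L$-bi-Lipschitz.

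For large $k$ we have $B_{y,k}\subseteq g^{-1}(W)$ and $\pi(B_{y,k})>0$. On $\ol B(0,\Lambda)$ define
\[
g_k:=\Phi_{x,k}\circ g\circ\Phi_{y_k,k}^{-1},\qquad\widehat g_k:=\Phi_{x,k}\circ\widehat g\circ\Phi_{y_k,k}^{-1},
\]
and set $c_k:=c\,e^{-\varphi(x)}\pi(B_{y,k})/w_k(x)$. Then $\widehat g_k\in\GG^{\rm aff}(\pi_{y,k})$ and $\|g_k-\widehat g_k\|_\infty\to0$. The measure $c_k(g_k)_*\pi_{y,k}$ is the restriction of
\[
e^{\varphi(x+2^{-k}\cdot\,)-\varphi(x)}\,\mu_{x,k}
\]
to the set $g_k(\ol B(0,\Lambda))$. By \eqref{E:balls}, this set contains $W$ and is contained in $B(0,K_0)$. The exponential factor tends to one uniformly on it.

Along the $(K_0,R_0)$-good integers $k$ we thus have $c_k\le2R_0$ eventually, and
\[
\Delta^{\rm aff}_{2R_0}(\mu_{x,k},\pi_{y,k})\le\dd_W\bigl(\mu_{x,k},\,c_k(\widehat g_k)_*\pi_{y,k}\bigr)\longrightarrow0 .
\]
These integers have lower density at least $9/10$. This contradicts Proposition~\ref{prop-few} for affine maps.
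\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambrose} K.~Ambrose. Thick points of log-correlated Gaussian fields do not depend on the mollifier. arXiv:2609.08132, 2026.

\bibitem{APP} J.~Aru, L.~Papon and E.~Powell. Thick points of the planar GFF are totally disconnected for all $\gamma\ne0$. \emph{Electron. J. Probab.} 28, 2023.

\bibitem{BKNSW} J.~Barral, A.~Kupiainen, M.~Nikula, E.~Saksman and C.~Webb. Basic properties of critical lognormal multiplicative chaos. \emph{Ann. Probab.} 43, 2015.

\bibitem{BS} R.~Basu and A.~Sly. Lipschitz embeddings of random sequences. \emph{Probab. Theory Related Fields} 159, 2014.

\bibitem{BP} N.~Berestycki and E.~Powell. \emph{Gaussian free field and Liouville quantum gravity}. arXiv:2404.16642.

\bibitem{Bes} A.~S.~Besicovitch. On the sum of digits of real numbers represented in the dyadic system. \emph{Math. Ann.} 110, 1935.

\bibitem{BGL} M.~Biskup, S.~Gufler and O.~Louidor. On support sets of the critical Liouville Quantum Gravity. arXiv:2406.02814, 2024.

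\bibitem{CH} A.~Cipriani and R.~S.~Hazra. Thick points for Gaussian free fields with different cut-offs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53, 2017.

\bibitem{CP} D.~Cooper and T.~Pignataro. On the shape of Cantor sets. \emph{J. Differential Geom.} 28, 1988.

\bibitem{DRSV1} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42, 2014.

\bibitem{DRSV2} B.~Duplantier, R.~Rhodes, S.~Sheffield and V.~Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \emph{Comm. Math. Phys.} 330, 2014.

\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185, 2011.

\bibitem{FM} K.~J.~Falconer and D.~T.~Marsh. On the Lipschitz equivalence of Cantor sets. \emph{Mathematika} 39, 1992.

\bibitem{HS} M.~Hochman and P.~Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} 175, 2012.

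\bibitem{HMP} X.~Hu, J.~Miller and Y.~Peres. Thick points of the Gaussian free field. \emph{Ann. Probab.} 38, 2010.

\bibitem{JSW} J.~Junnila, E.~Saksman and C.~Webb. Decompositions of log-correlated fields with applications. \emph{Ann. Appl. Probab.} 29, 2019.

\bibitem{Kahane} J.-P.~Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.

\bibitem{MS} P.~Mattila and P.~Saaranen. Ahlfors--David regular sets and bilipschitz maps. \emph{Ann. Acad. Sci. Fenn. Math.} 34, 2009.

\bibitem{MSU} V.~Mayer, B.~Skorulski and M.~Urba\'nski. \emph{Distance expanding random mappings, thermodynamical formalism, Gibbs measures and fractal geometry}. Lecture Notes in Math. 2036, Springer, 2011.

\bibitem{MT} J.~Miller and Y.~Tian. Quasisymmetric rigidity of the Brownian sphere. arXiv:2606.10973, 2026.

\bibitem{Pliss} V.~A.~Pliss. On a conjecture of Smale. \emph{Differ. Uravn.} 8, 1972.

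\bibitem{Powell} E.~Powell. Critical Gaussian multiplicative chaos: a review. arXiv:2006.13767.

\bibitem{Shamov} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} 270, 2016.

\end{thebibliography}

\end{document}
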